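# The maximum of the periodogram of Banach space valued time series

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the largest periodogram ordinates of a stationary time series with values in an arbitrary separable Banach space. The known Gumbel limits concern scalar or Hilbert space valued data and rest on Gaussian approximation. We show that Gaussian approximation fails in general, even for bounded iid observations and an equivalent norm on a Hilbert space. The Gumbel law nevertheless holds in every separable Banach space, for linear and nonlinear processes. For iid data it requires only a moment of order $r>2$ and partial sums of order $o_P(\sqrt{n\log n})$, and this $o_P$ cannot be replaced by $O_P$. The gaps between the largest ordinates converge under finite variance. This yields a test for hidden periodicities which is valid in any norm, has no tuning parameter and needs no model for the noise. The main tool is a dimension-free decoupling inequality for norms of uncorrelated sums.

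**Keywords:** periodogram, hidden periodicities, functional data, Banach spaces, extreme values.

**MSC2020:** 60B12, 60G70, 62M15, 62R10.

## 1 Introduction

Since Fisher [10], the standard way to look for a periodic signal of unknown period has been to examine the largest ordinate of the periodogram. For scalar Gaussian white noise this maximum is asymptotically Gumbel, and Walker [19] conjectured that normality is not needed. Davis and Mikosch [8] proved this under a moment of order $r>2$, together with a Poisson limit for the upper order statistics. Lin and Liu [14] weakened the moment condition and treated nonlinear scalar processes.

For functional time series, Hörmann, Kokoszka and Nisol [12] developed tests for a known period, and Sagawa, Liu and Patilea [17] select the number of periodic components from principal component scores. The work closest to ours is that of Cerovecki, Characiejus and Hörmann [4], who obtained the Gumbel law in Hilbert spaces from the high-dimensional central limit theorem of [6]. Their infinite dimensional result assumes at least four moments, distinct covariance eigenvalues, and conditions linking the decay of the eigenvalues to the number of moments. It extends to linear processes, and their test is worked out for autoregressive noise of order one.

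It is natural to ask how much of this structure the Gumbel law needs. The question has a practical side. A periodic effect confined to a short part of a daily curve may be clear in the supremum norm and faint in $L^2$; see [9] for functional data analysis in $C[0,1]$. We are not aware of a limit law for the maximum of the periodogram in such a norm.

We first fix notation. Let $B$ be a complex separable Banach space, and let $B_1^*$ be the closed unit ball of its dual. Real data are included by complexification. For observations $X_1,\dots,X_n$ in $B$ put
$$
\mathcal X_n(\omega)=n^{-1/2}\sum_{t=1}^nX_te^{-\mathrm it\omega},\qquad \omega_j=\frac{2\pi j}n,\quad 1\le j\le q=\lfloor (n-1)/2\rfloor .
$$
The periodogram ordinates are $I_j=\|\mathcal X_n(\omega_j)\|^2$. Their order statistics are $I_{(1)}\ge I_{(2)}\ge\cdots$, and $M_n=I_{(1)}$. For a centered random element $D$ with independent copies $D_1,D_2,\dots$ we write
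$$
\|D\|_p=(E\|D\|^p)^{1/p},\qquad \Lambda_k(D)=E\|D_1+\dots+D_k\|,\qquad \|D\|_*=\|D\|_2+\sup_{k\ge1}\frac{\Lambda_k(D)}{\sqrt{k\log 2k}} .
$$
Throughout, $\tau_k$ are iid standard exponential variables, $\Gamma_k=\tau_1+\dots+\tau_k$, and the letter $\zeta$ denotes independent random signs. The standard Gumbel law $\mathcal G$ is the law of $-\log\Gamma_1$.

Our main result is that the Gumbel law needs no geometry, no eigenvalue conditions and no linearity (Theorems 1 and 4). Its scale is the largest variance, or the largest value of the spectral density, over all functionals in $B_1^*$. Its location, however, is not determined by the second order structure (Theorem 3). So the result cannot be obtained by comparison with Gaussian data, which is the method of [4, 8, 14].

We prove two facts directly instead. First, norms of uncorrelated sums of small independent vectors are nearly independent, with small relative error far into the tails (Theorem 6). This takes the place of Berman's Gaussian comparison [1]. Second, such a norm has the hazard rate of a Gaussian variable, although its tail probabilities may be very different (Lemma 2). Both facts come from a covariance identity of the type used in [3, 5]. The idea of reading tail behavior off such an identity appears for Gaussian functionals in [15]. The observation which makes it work for a non-smooth norm is that the error of linearizing the norm is nonnegative, so that it can be controlled through its mean.

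Section 2 treats iid data, Section 3 dependent data and Section 4 the test. Section 5 concludes and Section 6 contains the proofs. The two inequalities just described are proved in the Appendix.

## 2 Main results

**Assumption 1.** $EX_0=0$ and $0<E\|X_0\|^2<\infty$. Independent copies $X_t'$ of $X_0$ satisfy $(X_1'+\dots+X_n')/\sqrt{n\log n}\to0$ in probability.

By the Efron–Stein inequality, $\operatorname{Var}\|X_1'+\dots+X_n'\|\le nE\|X_0\|^2$. Hence the last condition is equivalent to $\Lambda_n(X_0)=o(\sqrt{n\log n})$. It holds whenever $X_0$ satisfies the central limit theorem. It is automatic in spaces of type 2, such as Hilbert spaces and $L^p$ with $2\le p<\infty$.

### 2.1 The limit law

We are interested in the following property: $b_n/\log n\to\sigma^2$ in probability, and for every $k\geq1$
$$
\sigma^{-2}\big(I_{(1)}-b_n,\dots,I_{(k)}-b_n\big)\xrightarrow{d}(-\log\Gamma_1,\dots,-\log\Gamma_k).\tag{2.1}
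$$

**Theorem 1.** *Let $\{X_t\}$ be iid in $B$ and satisfy Assumption 1. Put $\sigma^2=\sup_{f\in B_1^*}E|f(X_0)|^2$.*

*(a) If $\|X_0\|_r<\infty$ for some $r>2$, then (2.1) holds with constants $b_n$. In particular, $\sigma^{-2}(M_n-b_n)\xrightarrow d\mathcal G$.*

*(b) Without the additional moment, (2.1) holds with random variables $b_n$. In particular, the normalized gaps $k(I_{(k)}-I_{(k+1)})/\sigma^2$ converge jointly to iid standard exponential variables.*

The next theorem shows that the condition on the partial sums is sharp. It also identifies the spaces in which the condition can be dropped.

**Theorem 2.** *(a) In some space $B$ there is a bounded centered iid sequence with $X_1+\dots+X_n=O_P(\sqrt{n\log n})$ such that $P(I_1=\dots=I_q=\log n)\to1$ along a subsequence. For this sequence no normalization of $M_n$ has a Gumbel limit.*

*(b) For any $B$ the following are equivalent.*

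- *(i) There is a constant $C$ such that $E\|\sum_{i\le n}\zeta_ix_i\|\le C\sqrt{n\log 2n}\,\max_i\|x_i\|$ for all $n$ and all $x_1,\dots,x_n\in B$.*
- *(ii) The conclusion of Theorem 1(a) holds for every nonzero centered iid sequence with a moment of order $r>2$.*
- *(iii) $M_n=O_P(\log n)$ for every bounded symmetric iid sequence.*

### 2.2 The centering sequence

**Theorem 3.** *(a) In Theorem 1(a), let $X_0$ take values in a real Hilbert space, with covariance eigenvalues $\lambda_1=\dots=\lambda_d>\lambda_{d+1}\ge\cdots$. Then $\sigma^2=\lambda_1$, and one may take*
$$
b_n=\lambda_1\Big(\log q+(d-1)\log\log q-\log(d-1)!-\sum_{k>d}\log(1-\lambda_k/\lambda_1)\Big).
$$

*(b) Let $\gamma_n\to0$. There are an equivalent norm on $\ell^2$ and a bounded centered iid sequence with the following property. The maximum $M_n^G$ for Gaussian data with the same covariance satisfies $M_n^G-\log q\xrightarrow d\mathcal G$, whereas*
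$$P\big(M_n\ge\log q+\gamma_n\sqrt{\log n}\big)\to1.$$

Part (a) gives Theorem 4 of [4] with $r>2$ and without its eigenvalue conditions. In part (b), both maxima are asymptotically Gumbel by Theorem 1. Yet when $\gamma_n$ tends to zero slowly, a test with Gaussian critical values rejects a true null hypothesis with probability tending to one. By the Banach–Mazur theorem the same example exists in $C[0,1]$. Renorming was used by Rhee and Talagrand [16] to produce slow convergence in the central limit theorem.

## 3 Extension to dependent sequences

Let $X_t=g(\varepsilon_{t+k}:k\in\mathbb Z)$, where $g$ is measurable and the $\varepsilon_t$ are iid in some measurable space. Put
$$
X_t^{(m)}=E[X_t\mid\varepsilon_{t+k},\,|k|<m],\qquad \theta(m)=\|X_0-X_0^{(m)}\|_* .
$$

**Assumption 2.** $\sum_{l\ge1}l\,2^{l/2}\theta(2^l)<\infty$.

**Example.** In a space of type 2 we have $\|\cdot\|_*\le C\|\cdot\|_2$. It then suffices that $\|X_0-X_0^{(m)}\|_2=O(m^{-\alpha})$ for some $\alpha>1/2$. This covers all $L^2$-$m$-approximable sequences in the sense of [11]. In $C[0,1]$, both assumptions hold if the second moment condition and this rate hold for some Hölder norm. The reason is that the embedding into $C[0,1]$ factors through a Sobolev space of type 2.

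To allow prewhitening, fix a norm continuous map $W$ from $[0,\pi]$ to the bounded operators on $B$. From now on let
$$I_j=\|W(\omega_j)\mathcal X_n(\omega_j)\|^2 .$$
The choice $W\equiv\mathrm{Id}$ gives the raw periodogram. For $f\in B^*$ let $g_f(\omega)=\lim_nE|f(\mathcal X_n(\omega))|^2$, which is $2\pi$ times the spectral density of $f(X_t)$. Define
$$
\sigma^2(\omega)=\sup_{f\in B_1^*}g_{f\circ W(\omega)}(\omega),\qquad \sigma^2=\max_{0\le\omega\le\pi}\sigma^2(\omega).
$$

**Theorem 4.** *Suppose that $\sigma^2>0$ and that one of the following holds.*

- *(i) Assumptions 1 and 2 are satisfied.*
- *(ii) $X_t=\sum_{k\in\mathbb Z}a_k(\varepsilon_{t-k})$, where $\varepsilon_0$ satisfies Assumption 1 and the operators $a_k$ satisfy $\sum_k\log(2+|k|)\|a_k\|<\infty$.*

*Then (2.1) holds with random $b_n$. If $X_0$ in case (i), or $\varepsilon_0$ in case (ii), has a moment of order $r>2$, then the $b_n$ can be taken deterministic.*

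*If in case (i) this moment is finite and $B$ is a Hilbert space, then also $\sigma^{-2}(\max_j\|G_j\|^2-b_n)\xrightarrow d\mathcal G$. Here the $G_j$ are independent centered Gaussian elements with the covariances of $W(\omega_j)\mathcal X_n(\omega_j)$, taken over the reals.*

Nothing is assumed about the set on which $\sigma^2(\omega)$ is maximal, or about the functionals which attain the supremum. The summability condition in (ii) is that of [4], but the transfer function need not be invertible.

## 4 Detecting periodic signals

Suppose that we observe $Y_t=\mu+s(t)+X_t$, with $X_t$ as in Theorem 4, and wish to test $\mathcal H_0:s\equiv0$. The unknown $b_n$ cancels from the gaps between the ordinates, and $I_{(1)}/\log n$ estimates $\sigma^2$. We therefore compute the ordinates from $Y_1,\dots,Y_n$ and set
$$
T_n=\frac{\log n}{I_{(1)}}\sum_{k=1}^{q-1}\frac{I_{(k)}-I_{(k+1)}}k .
$$
Order statistics of the periodogram were used for Gaussian white noise in [7, 18]. The use of upper spacings to remove a location parameter is familiar from extreme value statistics [20].

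As alternatives we consider
$$s(t)=\kappa_n\sum_{h=1}^dc_he^{\mathrm i\alpha_ht},$$
where $\kappa_n>0$ is arbitrary, $c_h\in B$, and the frequencies $\alpha_h\in(-\pi,\pi]$ are distinct. We assume that $W(\alpha_h)c_h\ne0$ for some $h$ with $\alpha_h\in(0,\pi)$. Let $\mathcal S_n$ be the discrete Fourier transform of $s$, and put $\psi_n=\max_j\|W(\omega_j)\mathcal S_n(\omega_j)\|$. This quantity is of exact order $\kappa_n\sqrt n$.

**Theorem 5.** *Let the noise satisfy the conditions of Theorem 4, with finite variance only.*

*(a) Under $\mathcal H_0$,*
$$
P(T_n>x)\to2\sum_{k\ge1}(-1)^{k-1}e^{-k^2x},\qquad x>0 .
$$
*This remains true if $W$ is replaced by an estimator with $\sup_\omega\|\hat W(\omega)-W(\omega)\|=o_P(1/\log n)$.*

*(b) Under the alternative, if $\liminf\psi_n/\sqrt{\log n}>\sigma$, then $T_n\to\infty$ in probability.*

Thus $\sqrt{T_n/2}$ has the Kolmogorov distribution in the limit, and the 5% critical value of $T_n$ is $3.69$. The threshold in (b) is the height of the largest noise peak. One may prewhiten with $\hat W(\omega)=\mathrm{Id}-e^{-\mathrm i\omega}\hat\rho$ as in [4]. Provided that $\hat\rho$ converges to some operator at the stated rate, the asymptotic level is correct even when the autoregressive model is wrong.

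## 5 Conclusion

The Gumbel shape of the maximum and the law of the gaps below it are the same in every separable Banach space. The location is not, and it can differ from the Gaussian one. Because the gaps suffice for testing, a single critical value serves for all norms and all noise processes covered by Theorem 4.

Some questions remain. Outside Hilbert spaces $b_n$ is defined only implicitly. For deterministic centering we use $r>2$ moments, whereas a logarithmic condition suffices for scalar linear processes [14]. Finally, we have not studied rates of convergence or finite sample performance.

## 6 Proofs and auxiliary lemmas

The letter $C$ denotes constants which do not depend on $n$. Symmetrization, the contraction principle and Gaussian concentration are used in their standard forms; see [13].

We work in the following setting. The variables $Z_1,\dots,Z_N$ are independent, and $\xi_{ij}$ is a function of $Z_i$ with values in a real separable Banach space. Put $S_j=\sum_i\xi_{ij}$ and $F_j=\|S_j\|$. We assume that for all $i$ and $j$
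$$
\|\xi_{ij}-E\xi_{ij}\|\le\delta,\qquad\sum_iE\|\xi_{ij}-E\xi_{ij}\|^2\le V,\qquad EF_j\le K.\tag{6.1}
$$
The summands need not be centered. For real functionals $f,g$ of norm at most one, let
$$c_{jl}(f,g)=\operatorname{Cov}(f(S_j),g(S_l)),\qquad \rho_{jl}=\sup_{f,g}|c_{jl}(f,g)|.$$

**Proposition 1.** *For each $n$ let $S_1,\dots,S_q$ be such sums. Suppose that for some $c,v>0$:*

- *(i) $\delta(1+V)\le n^{-c}$ and $K=o(\sqrt{\log n})$;*
- *(ii) $\max_j\rho_{jj}\to v$, and for each $\gamma>0$ the proportion of $j$ with $\rho_{jj}\ge v-\gamma$ has a positive lower limit;*
- *(iii) $\max_{j\ne l}\rho_{jl}\to0$, and $\rho_{jl}\le n^{-c}$ for $j\neq l$, apart from at most $n^{2-c}$ exceptional pairs.*

*Put $\lambda=\log^3n$, $\varphi_a(x)=(1+e^{-\lambda(x-a)})^{-1}$ and $H(a)=\sum_jE\varphi_a(F_j)$. Define $u_n$ by $H(u_n)=1$, and let $y_j=(F_j-u_n)u_n/v$. Then $u_n\sim\sqrt{2v\log n}$, and the following hold.*

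*(a) For every $x$ we have $\sum_jP(y_j>x)\to e^{-x}$ and $\max_jP(y_j>x)\to0$. The $k$ largest $y_j$ converge jointly to $(-\log\Gamma_1,\dots,-\log\Gamma_k)$.*

*(b) $\displaystyle\lim_{l_0\to\infty}\limsup_nP\big(y_{(2^l)}<-l-1\text{ for some integer }l\in[l_0,3\log\log n]\big)=0$.*

We also need bounds for Fourier sums. For a centered stationary sequence $D=\{D_t\}$ define the seminorm
$$
\nu_n(D)=\sup\frac{E\max_{j\le n}\|\sum_{t\le n}c_{tj}D_t\|}{\sqrt{n\log n}}+\sup\frac{\|\sum_{t\le n}c_tf(D_t)\|_2}{\sqrt n}.
$$
The suprema are over complex coefficients of modulus at most one and over $f\in B_1^*$. We say that $D$ has *window* $m$ if $D_t$ is a fixed function of $(\varepsilon_{t+k})_{|k|<m}$. Put $\Theta(m)=\sum_{2^l\ge m}2^{l/2}\theta(2^l)$. Assumption 2 gives $\Theta(m)=o(1/\log m)$.

**Lemma 1.** *(a) If $D_1,\dots,D_k$ are iid and centered, $k\le n$ and $|c_{tj}|\le1$, then*
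$$
E\max_{j\le n}\Big\|\sum_{t\le k}c_{tj}D_t\Big\|\le C\Lambda_k(D_1)+C\sqrt{k\log n}\,\|D_1\|_2\le C\sqrt{k\log n}\,\|D_1\|_* .
$$
*Under Assumptions 1 and 2 the following also hold.*

*(b) $\nu_n(X-X^{(m)})\le C\Theta(m)$ whenever $m$ is a power of two.*

*(c) For each $\gamma>0$ there is a bounded centered sequence $\tilde X$ with finite window such that $\limsup_n\nu_n(X-\tilde X)\le\gamma$.*

*(d) $\sup_\omega E\|\mathcal X_n(\omega)\|=o(\sqrt{\log n})$.*

*(e) The function $\sigma^2(\omega)$ is continuous. The coefficients $\rho_{jl}$ of the vectors $W(\omega_j)\mathcal X_n(\omega_j)$ equal $\frac12\sigma^2(\omega_j)1_{\{j=l\}}+o(1)$, uniformly in $j,l\le q$.*

Proposition 1 is proved in Section 6.2 and Lemma 1 in Section 6.4.

### 6.1 Proofs of main results

Theorem 1 is the special case $X_t=\varepsilon_t$, $W\equiv\mathrm{Id}$ of Theorem 4.

**Proof of Theorem 4.** We begin with case (i).

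*Step 1: blocks.* Fix $\beta\in(0,1/60)$. If a moment of order $r>2$ is assumed, require also $9\beta r<r/2-1$. Let $m$ be the largest power of two not exceeding $n^\beta$, and put
$$L=m^3,\qquad N=\lfloor n/L\rfloor,\qquad J_i=\{(i-1)L+1,\dots,iL-2m\}.$$
The blocks $Z_i=(X_t^{(m)})_{t\in J_i}$, $i\le N$, are iid. Let
$$
\xi_{ij}=n^{-1/2}\sum_{t\in J_i}W(\omega_j)X_t^{(m)}e^{-\mathrm it\omega_j},\qquad S_j=\sum_{i\le N}\xi_{ij}.
$$
The omitted times consist of fewer than $L$ final terms and of $2m$ progressions of length $N$. Along each progression the $X_t^{(m)}$ are iid, and $\|X_0^{(m)}\|_*\le\|X_0\|_*$ by Jensen's inequality. Put $\Delta_n=\Theta(m)+m^{-1/2}+Ln^{-1/2}$, so that $\Delta_n=o(1/\log n)$. Lemma 1(a) and (b) give
$$
E\max_j\|W(\omega_j)\mathcal X_n(\omega_j)-S_j\|\le C\Delta_n\sqrt{\log n},\qquad
\sup_{j,\,f\in B_1^*}\|f(W(\omega_j)\mathcal X_n(\omega_j)-S_j)\|_2\le C\Delta_n.\tag{6.2}
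$$

*Step 2: outlying blocks.* Let $U_i=\sum_{t\in J_i}\|X_t^{(m)}\|$. Then $EU_i^2\le CL^2$ and $\|\xi_{ij}\|\le CU_i/\sqrt n$. The set $O=\{i:U_i>\sqrt n/L^2\}$ satisfies $E|O|\le CL^5$ and $E|O|^2\le CL^{10}$.

Let $\mathcal F_n$ be generated by $O$ and $(Z_i)_{i\in O}$. Put $Z_i^\circ=Z_i$ for $i\notin O$. For $i\in O$, let $Z_i^\circ$ be a fresh draw from the law of $Z_i$ conditioned on $U_i\le\sqrt n/L^2$. The $Z_i^\circ$ are iid and independent of $\mathcal F_n$. Define $\xi_{ij}^\circ$ and $S_j^\circ$ from them, and put
$$x_j=\sum_{i\in O}\xi_{ij},\qquad x_j^\circ=\sum_{i\in O}\xi_{ij}^\circ .$$
Since $ES_j=0$,
$$
S_j=(S_j^\circ-ES_j^\circ)+(x_j-Ex_j)-(x_j^\circ-Ex_j^\circ).\tag{6.3}
$$
We have $\|\max_j\|x_j^\circ\|\|_2\le CL^6/\sqrt n\le Cn^{-1/5}$. We claim that
$$
E\max_j\|x_j-Ex_j\|=o(\sqrt{\log n}),\qquad\sup_{j,\,f\in B_1^*}\operatorname{Var}f(x_j)=o(1).\tag{6.4}
$$

To see this, take $\tilde X$ from Lemma 1(c) and write $X^{(m)}=\tilde X+D$. For large $n$, the sequence $D$ has window $m$ and $\nu_n(D)\le2\gamma$. The contribution of $\tilde X$ to $x_j$ is at most $C_\gamma L|O|/\sqrt n$, which tends to zero in $L^2$.

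The contribution of $D$ is $\sum_i1_{\{i\in O\}}\xi_{ij}^D$, where $\xi_{ij}^D$ is formed from $D$ as $\xi_{ij}$ is from $X^{(m)}$. Its summands are independent. By symmetrization and contraction, the expected maximum of its centered version is at most
$$2E\max_j\Big\|\sum_i\zeta_i\xi_{ij}^D\Big\|\le C\gamma\sqrt{\log n}.$$
Its variance under $f$ is at most $\sum_iE|f(\xi_{ij}^D)|^2\le C\gamma^2$. As $\gamma$ is arbitrary, (6.4) follows.

By (6.2)–(6.4) and Lemma 1(d) and (e), we have $\max_jE\|S_j^\circ-ES_j^\circ\|=o(\sqrt{\log n})$. Moreover, the coefficients of the $S_j^\circ$ satisfy, uniformly in $j$ and $l$,
$$
\rho_{jl}^\circ=\tfrac12\sigma^2(\omega_j)1_{\{j=l\}}+o(1).\tag{6.5}
$$

*Step 3: the conditional law.* Given $\mathcal F_n$, the sum $S_j=x_j+\sum_{i\notin O}\xi_{ij}^\circ$ has independent summands. We check the hypotheses of Proposition 1 for its conditional law, with $v=\sigma^2/2$ and $c=\beta$.

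We may take $\delta=C/L^2$ and $V=CL$. By (6.3) and (6.4), $\max_jE[\|S_j\|\mid\mathcal F_n]=o_P(\sqrt{\log n})$. This gives (i).

The event $|O|\le L^6$ has probability tending to one. On this event the conditional covariances differ from those of the $S_j^\circ$ by at most $CL^8/n$. Hence (6.5) and the continuity of $\sigma^2(\omega)$ give (ii) and the first part of (iii).

For the second part, note that $\xi_{ij}^\circ$ equals $e^{-\mathrm i(i-1)L\omega_j}$ times a function of $Z_i^\circ$ which is the same for all $i$. Therefore
$$
\rho_{jl}^\circ\le\frac{CL^2}n\sum_\pm\Big|\sum_{i\le N}e^{\mathrm iiL(\omega_j\pm\omega_l)}\Big| .
$$
This is at most $CL^2/\sqrt n$, unless one of the numbers $L(\omega_j\pm\omega_l)$ is within $n^{-1/2}$ of $2\pi\mathbb Z$. That happens for $O(\sqrt n)$ values of $j\pm l$, and hence for $O(n^{3/2})$ pairs.

*Step 4: conclusion.* The hypotheses thus hold, with deterministic bounds, on events $\Omega_n\in\mathcal F_n$ with $P(\Omega_n)\to1$. Proposition 1 applies along every sequence of outcomes in $\Omega_n$, so its conclusions hold uniformly on $\Omega_n$. They therefore hold unconditionally, with an $\mathcal F_n$-measurable $u_n$.

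Put $b_n=u_n^2$. By (6.2), $\max_j|I_j^{1/2}-F_j|=o_P(1/\sqrt{\log n})$, and the same bound holds for the order statistics. Since
$$\sigma^{-2}(I_{(k)}-b_n)=\frac{(I_{(k)}^{1/2}-u_n)(I_{(k)}^{1/2}+u_n)}{2v},$$
part (a) of the proposition gives (2.1). Part (b) and the inequality $x^2-u^2\ge2u(x-u)$ give
$$
\lim_{l_0\to\infty}\limsup_nP\big(I_{(2^l)}<b_n-\sigma^2(l+2)\text{ for some }l\in[l_0,3\log\log n]\big)=0.\tag{6.6}
$$

If $\|X_0\|_r<\infty$, then $P(O\ne\emptyset)\le CL^{3r}n^{1-r/2}\to0$. On $\{O=\emptyset\}$ the variable $u_n$ equals the constant attached to the array $S_j^\circ$. So $b_n$ can be taken deterministic.

*Case (ii).* We follow the reduction in [19] and [4]. Let $A(\omega)=\sum_ka_ke^{-\mathrm ik\omega}$, and let $\mathcal E_n$ be the discrete Fourier transform of the innovations. In $\mathcal X_n-A\mathcal E_n$, the operator $a_k$ acts on two sums, each of $|k|\wedge n$ innovations. By Lemma 1(a),
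$$
\sqrt{\log n}\;E\max_j\|\mathcal X_n(\omega_j)-A(\omega_j)\mathcal E_n(\omega_j)\|\le C\log n\sum_k\|a_k\|\Big(\frac{|k|\wedge n}n\Big)^{1/2}.
$$
The right side tends to zero, as is seen by splitting the sum at $|k|=\sqrt n$. Here $g_f(\omega)=E|f(A(\omega)\varepsilon_0)|^2$. So (2.1) and (6.6) follow from case (i), applied to $\{\varepsilon_t\}$ with the filter $WA$.

*Hilbert spaces.* The second bound in (6.2) uses only the triangle inequality and the orthogonality of independent centered terms. In a Hilbert space it therefore holds for the norm itself. The moment of order $r$ gives
$$E\|x_j\|+E\|x_j-Ex_j\|^2\le CL^{3r}n^{1-r/2}.$$
By (6.3), $\max_j\|W(\omega_j)\mathcal X_n(\omega_j)-S_j^\circ\|_2=o(1/\log n)$. Let $(G_j,G_j^\circ)$ be independent Gaussian pairs with the means and covariances of $(W(\omega_j)\mathcal X_n(\omega_j),S_j^\circ)$. Gaussian concentration gives $\max_j\|G_j-G_j^\circ\|=o_P(1/\sqrt{\log n})$.

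Put $\eta=1/\log n$ and $\Phi(x)=\varphi_a((\eta^2+\|x\|^2)^{1/2})$. Then $\log\Phi$ is $\lambda$-Lipschitz, and the third derivative of $\Phi$ has norm at most $C\lambda^3\Phi$. Replace the summands of $S_j^\circ$ one at a time by Gaussian ones. Let $\xi$ be the current centered summand, $\tilde\xi$ its Gaussian replacement, and $U$ the rest of the sum. Taylor's formula gives
$$
|E\Phi(U+\xi)-E\Phi(U+\tilde\xi)|\le C\lambda^3E\Phi(U)\,E\big[\|\xi\|^3e^{\lambda\|\xi\|}+\|\tilde\xi\|^3e^{\lambda\|\tilde\xi\|}\big]\le C\lambda^3\delta\,E\|\xi\|^2\,E\Phi(U+\xi).
$$
Hence $E\Phi(G_j^\circ)/E\Phi(S_j^\circ)=\exp O(\lambda^3\delta V)\to1$, uniformly in $j$ and $a$. By (6.7) below, the first two assertions of Proposition 1(a) pass from $\|S_j^\circ\|$ to $\|G_j^\circ\|$. Independence now gives the Gumbel limit. ∎

**Proof of Theorem 2.** (a) Let $n_1=3$, $n_{k+1}\ge n_k^2$ and $d_k=n_k^3$. Give $\mathbb C^{d_k}$ the norm equal to the sum of the $n_k$ largest moduli of the coordinates. Let $B$ be the $c_0$-sum of these spaces.

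The $k$th block of $X_0$ is $c_k\zeta_ke_{\iota_k}$, where $c_k^2=(\log n_k)/n_k$, the index $\iota_k$ is uniform on $\{1,\dots,d_k\}$, and all signs and indices are independent. The $k$th block norm is at most $\sqrt{n_k}$ times the Euclidean norm. Therefore
$$
\Lambda_n(X_0)\le\sum_{n_k<n}\sqrt{n\log n_k}+\sup_{n_k\ge n}c_kn=O(\sqrt{n\log n}).
$$

The first $k-1$ blocks form a finite dimensional variable with $\sigma^2\le\max_lc_l^2n_l/d_l<1/2$. By Theorem 1 we can choose $n_k$ so large that their periodogram at $n=n_k$ stays below $\log n$ with probability at least $1-1/k$. At $n=n_k$, the indices sampled in block $k$ are distinct with probability at least $1-1/n$. In that case block $k$ of $\mathcal X_n(\omega)$ has norm $c_k\sqrt n=\sqrt{\log n}$ for every $\omega$. Each later block has norm at most $c_l\sqrt n\le\sqrt{\log n}$. This proves (a).

(b) Assume (i), and let $D$ be centered with $\|D\|_r<\infty$. Symmetrize, order $D_1,\dots,D_n$ by decreasing norm, and apply (i) to dyadic groups. The $2^l$th largest norm is at most $2^{-l/r}(\sum_t\|D_t\|^r)^{1/r}$. Hence
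$$
\Lambda_n(D)\le C\sqrt{\log2n}\sum_{2^l\le n}2^{l/2-l/r}n^{1/r}\|D\|_r\le C_r\sqrt{n\log2n}\,\|D\|_r .
$$
Centered simple random elements are dense among such $D$, and they satisfy $\Lambda_n=O(\sqrt n)$. So Assumption 1 holds, and (ii) follows. Clearly (ii) implies (iii).

Assume (iii), and let $X_0$ be bounded and symmetric. Since $\|\mathcal X_n(\omega_1)\|$ has bounded variance, its mean is $O(\sqrt{\log n})$. By contraction, $\Lambda_n(X_0)=O(\sqrt{n\log n})$.

Now take $X_0=\zeta h(U)$, with $U$ uniform on $[0,1]$ and $h\in L^\infty([0,1];B)$. The uniform boundedness principle gives $\Lambda_n(X_0)\le C\sqrt{n\log2n}\,\|h\|_\infty$ for all $n$ and $h$. Choose $h$ so that $h(U)$ picks one of $x_1,\dots,x_n$ uniformly. Each index occurs among $n$ draws with probability at least $1-e^{-1}$. Keeping only first occurrences and using Jensen's inequality, we obtain
$$\Lambda_n(X_0)\ge(1-e^{-1})E\Big\|\sum_i\zeta_ix_i\Big\|.$$
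This proves (i). ∎

**Proof of Theorem 3.** (a) The variables $\|G_j\|^2$ of Theorem 4 are iid with the law of $\lambda_1(\Gamma_d+Q)$, where $Q=\sum_{k>d}\tau_k\lambda_k/\lambda_1$. For $z\ge0$, the ratio $P(\Gamma_d>x-z)/P(\Gamma_d>x)$ is at most $e^z$ and tends to $e^z$ as $x\to\infty$. By dominated convergence,
$$
P(\Gamma_d+Q>x)\sim\frac{x^{d-1}e^{-x}}{(d-1)!}\prod_{k>d}(1-\lambda_k/\lambda_1)^{-1}.
$$
So the stated constants center $\max_j\|G_j\|^2$. By Theorem 4 they differ from the deterministic $b_n$ by $o(1)$.

(b) We may assume that $\gamma_n\ge(\log n)^{-1/4}$. Choose integers $2\le n_1<n_2<\cdots$ such that $\gamma_n\le1/k$ for $n>n_{k-1}$ and $k\ge2$. Put $d_k=n_k^8$. Write the elements of $\ell^2$ as $x=(x_0,x')$, where $x_0\in\mathbb C$ and $x'=(x_1,x_2,\dots)$ with $x_k\in\mathbb C^{d_k}$. Let $|\cdot|$ be the Euclidean norm, and let $p_k(x)$ be the Euclidean norm of the $n_k$ largest coordinates of $x_k$. Define
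$$
\|x\|=\max\Big\{|x'|,\ \sup_k\big[(1-1/n_k)|x_0|+p_k(x)\big]\Big\},\qquad w(x)=\max\big\{|x'|,\ \sup_kn_kp_k(x)\big\}.
$$
Then $\|\cdot\|$ is an equivalent norm, and $|x_0|\le\|x\|\le\max\{|x_0|,w(x)\}$. Let $X_0$ have zeroth coordinate $\zeta_0$ and $k$th block $k^{-1}\zeta_ke_{\iota_k}$, with independent signs and independent uniform indices.

Let $n_{k-1}<n\le n_k$. With probability at least $1-n^{-6}$ the indices sampled in block $k$ are distinct. Then $p_k(\mathcal X_n(\omega))=1/k\ge\gamma_n$ for every $\omega$. Applying part (a) to the zeroth coordinate, we get
$$M_n^{1/2}\ge\sqrt{\log q}+\gamma_n-O_P(1/\sqrt{\log n}).$$
This gives the assertion about $M_n$.

For Gaussian data, the coordinates in block $k$ are independent with variance $1/(k^2d_k)$. At each $\omega_j$, the value of $w$ at the Fourier transform is a $\frac18$-Lipschitz function of independent standard normal variables. Its mean is at most $C+C\sum_kn_k^{-5/2}\sqrt{\log d_k}<\infty$. By Gaussian concentration, all these values are below $\frac12\sqrt{\log n}$ with probability tending to one. So, with probability tending to one, $M_n^G$ equals the maximum of the periodogram of the zeroth coordinate. That is a maximum of $q$ iid standard exponential variables. ∎

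### 6.2 Domain of attraction of the Gumbel distribution

**Proof of Proposition 1.** Put $\ell=\sqrt{2v\log n}$ and $\eta=1/\log n$. The function $\varphi_a$ belongs to the class $\mathcal C_\lambda$ of the Appendix, and
$$
1_{\{x>a+\eta\}}-e^{-\log^2n}\le\varphi_a(x)\le1_{\{x>a-\eta\}}+e^{-\log^2n}.\tag{6.7}
$$

*Step 1: estimates on the logarithmic scale.* Fix $\kappa>0$. Markov's inequality and (A.3) with parameter $\kappa\ell/v$ give
$$E[F_j1_{\{F_j>\kappa\ell\}}]\le n^{-\kappa^2+o(1)}.$$
For distinct indices, $F_{j_1}+\dots+F_{j_k}$ is the norm of a sum in the $\ell^1$-sum of $k$ copies of the space. By (ii) and (iii), functionals of norm one have variance at most $kv+o(1)$ on this sum. So (A.3) also gives, uniformly in the indices,
$$
P(F_{j_1}>\kappa\ell,\dots,F_{j_k}>\kappa\ell)\le n^{-k\kappa^2+o(1)}.\tag{6.8}
$$
For $0<v'<v$ let $F_j'=\sup\{f(S_j):\|f\|\le1,\ c_{jj}(f,f)\le v'\}$. The last assertion of Lemma 2 gives
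$$
P(F_j'>\kappa\ell)\le n^{-\kappa^2v/v'+o(1)}.\tag{6.9}
$$

For a lower bound we use Kolmogorov's converse exponential inequality [13, Lemma 8.1]. It states that a sum of independent centered real variables bounded by $\delta$, with variance $s^2$, exceeds $x$ with probability at least $\exp\{-(1+o(1))x^2/(2s^2)\}$ when $x/s\to\infty$ and $x\delta/s^2\to0$. Apply it to $f(S_j-ES_j)\le F_j+K$, for the indices in (ii) and a functional $f$ of nearly maximal variance. Together with (6.7) and (6.8) this yields
$$H(\kappa\ell)=n^{1-\kappa^2+o(1)}.$$
Since $H$ is decreasing, $u_n\sim\ell$. Also $H(a)=n^{o(1)}$ uniformly for $|a-u_n|\le1$.

*Step 2: the hazard rate.* Let $|a-u_n|\le1$. By (6.7) and Step 1, values of $F_j$ below $a-\eta$ contribute negligibly to $\sum_jE[F_j\varphi_a(F_j)]$, and so do values above $\kappa\ell$ for any fixed $\kappa>1$. Thus
$$\sum_jE[F_j\varphi_a(F_j)]=(1+o(1))u_nH(a).$$
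We now sum (A.2) over $j$. Note that $-H'(a)=\sum_jE\varphi_a'(F_j)$ and $K+\epsilon=o(u_n)$. The upper bound in (A.2) gives
$$(1+o(1))u_nH(a)\le-vH'(a).$$

For the lower bound, observe that $F_j=F_j'$ whenever the norming functional of $S_j$ has variance at most $v'$. Also $\varphi_a'\le\lambda\varphi_a$. Therefore
$$
(1+o(1))u_nH(a)\ge-v'H'(a)-v'\lambda\sum_jE\varphi_a(F_j').
$$
By (6.9) the last term is at most $n^{1-v/v'+o(1)}$, which is $o(H(a))$. Letting $v'\uparrow v$, we obtain $-H'/H=(1+o(1))u_n/v$, uniformly on $[u_n-1,u_n+1]$. Integration gives
$$
H(u_n+xv/u_n)=e^{-(1+o(1))x}\quad\text{uniformly for }|x|\le u_n/v.\tag{6.10}
$$
Since $\eta u_n\to0$, the first two assertions of (a) follow from (6.7), (6.8) and (6.10).

*Step 3: the Poisson limit.* Fix $x_1,\dots,x_k$, and let $a_i=u_n+x_iv/u_n+O(\eta)$. Consider $k$ distinct indices which contain no exceptional pair. Theorem 6 gives
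$$
E\prod_i\varphi_{a_i}(F_{j_i})=(1+O(n^{-c/2}))\prod_iE\varphi_{a_i}(F_{j_i}).\tag{6.11}
$$
There are $O(n^{k-c})$ tuples of distinct indices with an exceptional pair. By (6.8), both products in (6.11) are at most $n^{-k+o(1)}$ for each of them. Tuples with a repeated index contribute $o(1)$ to $\prod_iH(a_i)$. Using (6.7) and (6.10), we conclude that
$$
\sum_{j_1,\dots,j_k\text{ distinct}}P(y_{j_1}>x_1,\dots,y_{j_k}>x_k)\to e^{-x_1-\dots-x_k}.
$$
Hence the numbers of $y_j$ in disjoint intervals bounded from below have joint factorial moments converging to those of a Poisson process with intensity $e^{-x}dx$. The points of that process are $-\log\Gamma_k$. This proves (a).

*Step 4: lower order statistics.* Let $a=u_n-lv/u_n$ with $5\le l\le3\log\log n$, and put $\hat H=\sum_j\varphi_a(F_j)$. For large $n$, (6.10) gives $H(a)\ge e^{0.9l}$. By (6.8) and (6.11),
$$\operatorname{Var}\hat H\le H(a)+Cn^{-c/2}H(a)^2+n^{-c+o(1)}\le2H(a).$$
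So $\hat H\ge H(a)/2\ge2^l+1$ with probability at least $1-8e^{-0.9l}$. On this event, (6.7) shows that at least $2^l$ of the $F_j$ exceed $a-\eta$. Hence $y_{(2^l)}\ge-l-1$. Summing the failure probabilities over $l\geq l_0$ proves (b). ∎

### 6.3 The test

**Proof of Theorem 5.** (a) The mean $\mu$ does not affect the ordinates, and $I_{(1)}/\log n\to\sigma^2$ in probability. The variables $k\log(\Gamma_{k+1}/\Gamma_k)$ are iid standard exponential. By (2.1), the part of $T_n$ with $k<2^{l_0}$ converges in distribution to $\sum_{k<2^{l_0}}\tau_k/k^2$.

Let $l_n=\lfloor3\log\log n\rfloor$. The terms with $k\ge2^{l_n}$ contribute at most $2^{-l_n}\log n\to0$ to $T_n$. The remaining terms contribute at most
$$
\frac{\log n}{I_{(1)}}\sum_{l_0\le l<l_n}2^{-l}\big(I_{(1)}-I_{(2^{l+1})}\big).
$$
By (6.6) and the tightness of $I_{(1)}-b_n$, this is negligible in probability as first $n\to\infty$ and then $l_0\to\infty$. Hence $T_n\xrightarrow d\sum_{k\ge1}\tau_k/k^2$. The tail of this sum is the stated series; see [2].

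By Theorem 4 with $W\equiv\mathrm{Id}$, we have $\max_j\|\mathcal X_n(\omega_j)\|=O_P(\sqrt{\log n})$. So replacing $W$ by $\hat W$ changes the $I_j^{1/2}$ uniformly by $o_P(1/\sqrt{\log n})$. This preserves (2.1) and (6.6).

(b) The modulus of $\sum_{t\le n}e^{\mathrm it\alpha}$ is at most $\pi/\operatorname{dist}(\alpha,2\pi\mathbb Z)$, and it is at least $2n/\pi$ when $|\alpha|\le\pi/n$. This shows that $\psi_n$ is of exact order $\kappa_n\sqrt n$. It also shows that for each $\gamma>0$ there is a fixed $k$ such that at most $k$ indices satisfy $\|W(\omega_j)\mathcal S_n(\omega_j)\|>\gamma\psi_n$.

The filtered noise has norm $o_P(\sqrt{\log n})$ at the deterministic frequency attaining $\psi_n$. At all frequencies its norm is at most $(\sigma+o_P(1))\sqrt{\log n}$. For small $\gamma$ it follows that, with probability tending to one,
$$I_{(1)}^{1/2}\ge(1-\gamma)\psi_n\qquad\text{and}\qquad I_{(k+1)}^{1/2}\le(1-2\gamma)\psi_n.$$
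Therefore $T_n\ge k^{-1}(1-I_{(k+1)}/I_{(1)})\log n\to\infty$ in probability. ∎

### 6.4 Auxiliary lemma

**Proof of Lemma 1.** (a) Symmetrize and condition on the $D_t$. By contraction, each norm has conditional mean at most $2E_\zeta\|\sum_t\zeta_tD_t\|$. By the bounded differences inequality, it is subgaussian around its mean with variance parameter $\sum_t\|D_t\|^2$. Taking the maximum over $j$ and then expectations proves (a). For a single $j$ the same argument gives the bound $C\Lambda_k(D_1)$.

A sequence $D$ with window $m\le2n$ splits into $2m$ iid sequences, one for each residue class modulo $2m$. Hence (a) and orthogonality give
$$
\nu_n(D)\le C\sqrt m\,\|D_0\|_*\qquad\text{and}\qquad\nu_n(D)\le C\sqrt m\,\|D_0\|_2+\frac{Cm\Lambda_n(D_0)}{\sqrt{n\log n}}.\tag{6.12}
$$

(b) Apply the first bound in (6.12) to $X^{(2^{l+1})}-X^{(2^l)}$ for $m\le2^l\le n$. For a power of two $m'>n$, use the trivial bound $\nu_n(X-X^{(m')})\le2\sqrt{m'}\,\theta(m')$. Summing gives (b).

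(c) Let $D_t$ be the centered version of $X_t^{(m)}1_{\{\|X_t^{(m)}\|>R\}}$, and put $\tilde X=X^{(m)}-D$. Symmetrization, contraction and Jensen's inequality give $\Lambda_n(D_0)\le4\Lambda_n(X_0)$. By (b) and the second bound in (6.12),
$$\limsup_n\nu_n(X-\tilde X)\le C\Theta(m)+C\sqrt m\,\|D_0\|_2.$$
Choose first $m$ and then $R$ large.

(d) By (b) and the bound for a single $j$,
$$E\|\mathcal X_n(\omega)\|\le C\Theta(m)\sqrt{\log n}+Cm\Lambda_n(X_0)/\sqrt n.$$
Divide by $\sqrt{\log n}$, and let $n\to\infty$ and then $m\to\infty$.

(e) Consider first $X^{(m)}$ with $m$ fixed, and let $f,g\in B_1^*$. Then $E|f(\mathcal X_n(\omega))|^2$ is within $O(1/n)$ of a trigonometric polynomial whose degree and coefficients are bounded uniformly in $f$. The numbers $\omega_j+\omega_l$, and $\omega_j-\omega_l$ for $j\ne l$, are nonzero Fourier frequencies. Hence
$$E\,f(\mathcal X_n(\omega_j))\,g(\mathcal X_n(\omega_l))=O(1/n),\qquad E\,f(\mathcal X_n(\omega_j))\,\overline{g(\mathcal X_n(\omega_l))}=O(1/n),$$
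the second relation holding for $j\ne l$.

By (b), these statements pass to $X$ with uniform errors $o(1)$. In particular, the limits $g_f$ exist and are equicontinuous. The map $f\mapsto g_f(\omega)^{1/2}$ is a seminorm bounded by $C\|f\|$, so $\sigma^2(\omega)$ is continuous. Finally, the real functionals of norm at most one are the $\operatorname{Re}f$ with $f\in B_1^*$, and $E[\operatorname{Re}U\operatorname{Re}U']=\frac12\operatorname{Re}E[U\overline{U'}+UU']$. This proves (e). ∎

## Appendix. Norms of uncorrelated sums

We use the setting of (6.1) with $1\le j\le k$. In this section all constants are absolute. Let $\mathcal C_\lambda$ be the class of positive $C^2$ functions on $\mathbb R$ with $|\varphi'|\le\lambda\varphi$ and $|\varphi''|\le\lambda^2\varphi$.

For a value $z$ of $Z=(Z_1,\dots,Z_N)$, let $f_j^z$ be a functional of norm at most one with $f_j^z(S_j(z))=F_j(z)$. It can be chosen measurably, because the dual ball is weak$^*$ compact and metrizable.

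**Theorem 6.** *If $k\lambda\delta\le1$ and $\varphi_1,\dots,\varphi_k\in\mathcal C_\lambda$, then*
$$
\bigg|\log\frac{E\prod_j\varphi_j(F_j)}{\prod_jE\varphi_j(F_j)}\bigg|\le\lambda^2\sum_{j<l}\rho_{jl}+Ck^2\lambda^2\delta(K+k\lambda V).\tag{A.1}
$$

**Lemma 2.** *Let $k=1$ and drop the index $j$. Suppose that $\lambda\delta\le1$. Put $v=\rho_{11}$ and $\epsilon=C\lambda\delta(K+\lambda V)$. For increasing $\varphi\in\mathcal C_\lambda$,*
$$
E[c(f^Z,f^Z)\varphi'(F)]-(K+\epsilon)E\varphi(F)\le E[F\varphi(F)]\le vE\varphi'(F)+(K+\epsilon)E\varphi(F).\tag{A.2}
$$
*Moreover,*
$$
\log Ee^{\lambda F}\le\lambda(K+\epsilon)+v\lambda^2/2.\tag{A.3}
$$
*The bound (A.3) also holds with $v'$ in place of $v$ for $F'=\sup\{f(S):\|f\|\le1,\ c(f,f)\le v'\}$.*

The two proofs share four steps. All functions of $Z$ which occur in them are bounded.

*Step 1: a covariance identity.* Let $z^i$ be $z$ with its $i$th coordinate replaced by an independent copy $Z_i'$ of $Z_i$. Let $E'$ and $\operatorname{Cov}'$ act on $Z_i'$ only. Define
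$$
\mathcal D(\Phi,\Psi)(z,y)=\sum_i\operatorname{Cov}'\big(\Phi(z^i),\Psi(y^i)\big),
$$
where the same $Z_i'$ is inserted in $z$ and in $y$. Obtain $Z^s$ from $Z$ by keeping each coordinate with probability $s$ and resampling it otherwise. The pair $(Z,Z^s)$ is exchangeable, and
$$
\frac d{ds}E[\Phi(Z)\Psi(Z^s)]=E\,\mathcal D(\Phi,\Psi)(Z,Z^s).\tag{A.4}
$$
To see this, give each coordinate its own parameter $s_i$. The expectation is affine in $s_i$, and its slope is the mean of the $i$th term of $\mathcal D$. Integrating (A.4) over $[0,1]$ gives $\operatorname{Cov}(\Phi,\Psi)$.

*Step 2: linearization.* Put
$$r_{ij}(z)=F_j(z^i)-f_j^z(S_j(z^i))\ge0,\qquad R_j(z)=\sum_iE'r_{ij}(z).$$
As functions of $Z_i'$, both terms in $r_{ij}$ stay within $2\delta$ of their means. For any $r\ge0$ we have $|\operatorname{Cov}(r,U)|\le Er\cdot\sup|U-EU|$. The covariances of the linear terms sum over $i$ to $c_{jl}(f_j^z,f_l^y)$. Therefore
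$$
|\mathcal D(F_j,F_l)(z,y)-c_{jl}(f_j^z,f_l^y)|\le2\delta\big(R_j(z)+R_l(y)\big).\tag{A.5}
$$

*Step 3: the mean of the remainder.* From the definition of $R_j$,
$$R_j(z)=\sum_i\big(E'F_j(z^i)-F_j(z)\big)+F_j(z)-f_j^z(ES_j).$$
We have $\|ES_j\|\le K$. Hence, for every $w\ge0$,
$$
E[wR_j]+E\,\mathcal D(w,F_j)(Z,Z)\le E[w(F_j+K)].\tag{A.6}
$$

Call $w>0$ *admissible* if changing $z_i$ to $z_i'$ changes $\log w$ by at most $\lambda\sum_j\|\xi_{ij}(z_i)-\xi_{ij}(z_i')\|$. Such a change alters $w$ by a factor of at most $e^{2k\lambda\delta}\le e^2$.

Write each covariance in $\mathcal D$ as half the expected product of the increments between two independent copies $Z_i',Z_i''$. Let $\Delta_{ij}=\xi_{ij}(Z_i')-\xi_{ij}(Z_i'')$. The corresponding increment of $F_j$ is at most $\|\Delta_{ij}\|$ in modulus, and $\sum_iE\|\Delta_{ij}\|\|\Delta_{il}\|\le4V$. For admissible $w$ this gives
$$|\mathcal D(w,F_j)(z,y)|\le Ck\lambda Vw(z).$$
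By (A.4), $E[wF_j]\le(K+Ck\lambda V)Ew$. Inserting both bounds in (A.6), we obtain
$$
E[wR_j]\le C(K+k\lambda V)Ew\qquad\text{for admissible }w.\tag{A.7}
$$

*Step 4: a chain rule.* Let $\Phi=\prod_{j<l}\varphi_j(F_j)$ and $\Psi=\varphi_l(F_l)$. Put $\Phi_j=\Phi\,\varphi_j'(F_j)/\varphi_j(F_j)$. Changing one coordinate of $z$ moves each $F_j$ by at most $2\delta$. Within this range, the second partial derivatives of $\prod_{j<l}\varphi_j$ are at most $e^2\lambda^2\Phi(z)$ in modulus. By the mean value theorem, the increment of $\Phi$ between $Z_i'$ and $Z_i''$ equals
$$\sum_{j<l}\big(\Phi_j(z)+O(k\lambda^2\delta)\Phi(z)\big)\times(\text{increment of }F_j).$$
The same argument applies to $\Psi$ at $y$. Multiplying the increments and summing over $i$ gives
$$
\mathcal D(\Phi,\Psi)(z,y)=\sum_{j<l}\Phi_j(z)\varphi_l'(F_l(y))\,\mathcal D(F_j,F_l)(z,y)+O(k^2\lambda^3\delta V)\Phi(z)\Psi(y).\tag{A.8}
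$$

**Proof of Theorem 6.** Let $h(s)=E[\Phi(Z)\Psi(Z^s)]$. The functions
$$z\mapsto\Phi(z)E[\Psi(Z^s)\mid Z=z]\qquad\text{and}\qquad z\mapsto\Psi(z)E[\Phi(Z^s)\mid Z=z]$$
are admissible, and both have mean $h(s)$. By (A.7) and exchangeability,
$$
E\big[\Phi(Z)\Psi(Z^s)\big(R_j(Z)+R_l(Z^s)\big)\big]\le C(K+k\lambda V)h(s).
$$
Combining this with (A.4), (A.5) and (A.8) yields
$$
|h'(s)|\le\Big(\lambda^2\sum_{j<l}\rho_{jl}+Ck\lambda^2\delta(K+k\lambda V)\Big)h(s).
$$
The constant in parentheses therefore bounds $|\log h(1)-\log h(0)|$, which is $|\log E[\Phi\Psi]-\log(E\Phi\,E\Psi)|$. Summing over $l=2,\dots,k$ gives (A.1). ∎

**Proof of Lemma 2.** The argument of Step 4 gives
$$\mathcal D(\varphi(F),F)(z,y)=\varphi'(F(z))\,\mathcal D(F,F)(z,y)+O(\lambda^2\delta V)\varphi(F(z)).$$
Apply (A.5), and apply (A.7) to the admissible functions $\varphi(F)$ and $z\mapsto E[\varphi(F(Z^s))\mid Z=z]$. For every $s\in[0,1]$ we obtain
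$$
\big|E\,\mathcal D(\varphi(F),F)(Z,Z^s)-E[\varphi'(F(Z))\,c(f^Z,f^{Z^s})]\big|\le\epsilon\,E\varphi(F).
$$
Integrating over $s$ and using $|c|\le v$ gives the upper bound in (A.2). Taking $s=1$ and using (A.6) with $w=\varphi(F)$ and $R\ge0$ gives the lower bound.

For $\varphi(x)=e^{tx}$ with $0<t\le\lambda$, the upper bound reads $\frac d{dt}\log Ee^{tF}\le vt+K+\epsilon$. This implies (A.3).

Finally, the set of functionals defining $F'$ is symmetric and weak$^*$ compact. The whole argument applies to $F'$ with $f^z$ chosen in this set, and then $|c(f^z,f^y)|\le v'$. ∎

## References

1. S. M. Berman. Limit theorems for the maximum term in stationary sequences. *Ann. Math. Statist.* 35, 1964.
2. P. Biane, J. Pitman and M. Yor. Probability laws related to the Jacobi theta and Riemann zeta functions, and Brownian excursions. *Bull. Amer. Math. Soc.* 38, 2001.
3. S. G. Bobkov, F. Götze and C. Houdré. On Gaussian and Bernoulli covariance representations. *Bernoulli* 7, 2001.
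4. C. Cerovecki, V. Characiejus and S. Hörmann. The maximum of the periodogram of Hilbert space valued time series. arXiv:2007.02188, 2020.
5. S. Chatterjee. A new method of normal approximation. *Ann. Probab.* 36, 2008.
6. V. Chernozhukov, D. Chetverikov and K. Kato. Central limit theorems and bootstrap in high dimensions. *Ann. Probab.* 45, 2017.
7. S.-T. Chiu. Detecting periodic components in a white Gaussian time series. *J. Roy. Statist. Soc. Ser. B* 51, 1989.
8. R. A. Davis and T. Mikosch. The maximum of the periodogram of a non-Gaussian sequence. *Ann. Probab.* 27, 1999.
9. H. Dette, K. Kokot and A. Aue. Functional data analysis in the Banach space of continuous functions. *Ann. Statist.* 48, 2020.
10. R. A. Fisher. Tests of significance in harmonic analysis. *Proc. Roy. Soc. London Ser. A* 125, 1929.
11. S. Hörmann and P. Kokoszka. Weakly dependent functional data. *Ann. Statist.* 38, 2010.
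12. S. Hörmann, P. Kokoszka and G. Nisol. Testing for periodicity in functional time series. *Ann. Statist.* 46, 2018.
13. M. Ledoux and M. Talagrand. *Probability in Banach Spaces.* Springer, 1991.
14. Z. Lin and W. Liu. On maxima of periodograms of stationary processes. *Ann. Statist.* 37, 2009.
15. I. Nourdin and F. Viens. Density formula and concentration inequalities with Malliavin calculus. *Electron. J. Probab.* 14, 2009.
16. W. Rhee and M. Talagrand. Bad rates of convergence for the central limit theorem in Hilbert space. *Ann. Probab.* 12, 1984.
17. R. Sagawa, Y. Liu and V. Patilea. An information criterion for detecting periodicities in functional time series. arXiv:2603.21161, 2026.
18. M. Shimshoni. On Fisher's test of significance in harmonic analysis. *Geophys. J. Roy. Astron. Soc.* 23, 1971.
19. A. M. Walker. Some asymptotic results for the periodogram of a stationary time series. *J. Austral. Math. Soc.* 5, 1965.
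20. I. Weissman. Estimation of parameters and large quantiles based on the $k$ largest observations. *J. Amer. Statist. Assoc.* 73, 1978.
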